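# The critical Hölder exponent for small balls along geodesics in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a lower Ricci bound in dimension at most three, we prove that small balls along the interior of a geodesic vary Hölder continuously in pointed Gromov–Hausdorff distance with every exponent $\alpha<1/2$. The estimate is uniform in the radius and allows collapsing. It holds on all $\mathsf{RCD}(K,N)$ spaces with $N\le3$ other than three-dimensional spaces with boundary, and hence on all Ricci limits of three-manifolds. Smooth examples exclude every exponent above $1/2$. The exponent in Deng's theorem is $1/42$ when $N=3$.

## 1. Introduction

This paper determines the critical exponent, in dimension three, of the Hölder continuity theorem of Colding–Naber [CN12] and Deng [D25]. We state the estimate first and then its sharpness.

**Theorem 1.1** (Hölder continuity with every exponent below $1/2$). *Let $(X,d,m)$ be an $\mathsf{RCD}(K,N)$ space with $N\le3$. If its essential dimension is $3$, assume that it has no boundary. Let $s<t$, and let $\gamma:[s-D,t+D]\to X$ be a unit speed minimizing geodesic, where $KD^2\ge-1$. Then, for every $\alpha\in(0,1/2)$ and $0<r\le D$,*
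$$d_{pGH}\big((B_r(\gamma(s)),\gamma(s)),(B_r(\gamma(t)),\gamma(t))\big)\le C(\alpha)\,r\Big(\frac{t-s}{D}\Big)^{\alpha}.$$

The hypothesis holds whenever $N<3$. It also holds for every limit of complete three-manifolds with a uniform lower Ricci bound. The estimate passes to tangent cones from the same sequence of rescalings.

**Theorem 1.2** (Sharpness). *There is $c>0$ with the following property. For all small $\tau>0$ and all $r<r(\tau)$, some complete three-manifold with $\mathrm{Ric}\ge-1$ contains a line $\gamma$ with*
$$d_{GH}\big(B_r(\gamma(0)),B_r(\gamma(\tau))\big)\ge c\,r\,\tau^{1/2}.$$

Colding and Naber proved Hölder continuity on manifolds and along limit geodesics, with a small exponent depending on the dimension. They observed that their approximation behaves with exponent $1/2$ on sets of large measure, and their five-dimensional examples exclude larger exponents. Kapovitch and Li [KL18] made the approximation almost bi-Lipschitz on large sets. Deng extended the theorem to all geodesics in $\mathsf{RCD}(K,N)$ spaces, with exponent $1/(2N(2N+1))$.

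We do not settle the endpoint $\alpha=1/2$ or the case of three-dimensional spaces with boundary. The absence of boundary is used only in Lemma 4.2. The method is specific to $N\le3$.

### 1.1. Outline of paper and proof

Rescale the balls to unit size, and put $\eta=((t-s)/D)^{1/2}$. As in [CN12, D25], we compare the balls by the gradient flow of a heat flow approximation $b$ of a distance function. The integral of $|\operatorname{Hess}b|$ along trajectories has size $\eta$ in $L^2$. We need nearly this bound for the distortion of *every* distance. Three difficulties arise.

- A single geodesic has measure zero. At cost about $\ell$, we replace it by a tube whose width at distance $S$ from the ends is $\sqrt{\ell S}$. The distortion is then bounded by a weighted average of $|\operatorname{Hess}b|$ over the region swept by this tube (Section 5).

- The $L^2$ bound alone loses a factor $\ell^{-1/4}$ on that region, which would lead to the exponent $2/5$. In dimension three, however, the level sets of $b$ are surfaces, and their Codazzi equation is an inhomogeneous Cauchy–Riemann equation for $\operatorname{Hess}b$. The source term is bounded by the geometric mean of the Bochner measure of $b$ and a curvature measure. This removes the loss (Subsection 4.3).

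- The equation is elliptic only along level sets, so curvature must not concentrate on a thin family of them. We show that the curvature measure is almost invariant under the flow (Subsection 4.2). Singular and collapsed regions are handled by a covering argument (Subsection 4.1).

Section 3 collects the estimates on $b$ and its flow. The energy estimate there is that of [CN12, D25], with the Ricci term retained. The commutator estimate follows Bruè–Semola [BS20]. The use of trajectories along which a maximal function is small comes from [CDL08, KW11, KL18]. Section 6 contains the examples.

## 2. Preliminaries

In this section $X$ is an $\mathsf{RCD}(-r^2,3)$ space with $r\le1$. Heat times and radii are bounded by an absolute constant.

### 2.1. Heat flow and second order calculus

Let $P_\theta$ be the heat flow and $p_\theta$ its kernel. By [JLZ16], for each $\beta\in(0,1]$,
$$C_\beta^{-1}e^{-\frac{d(x,y)^2}{(4-\beta)\theta}}\le m(B_{\sqrt\theta}(x))\,p_\theta(x,y)\le C_\beta e^{-\frac{d(x,y)^2}{(4+\beta)\theta}}.\tag{2.1}$$
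The upper bound also holds for $\theta^{1/2}|\nabla p_\theta|$ and $\theta|\Delta p_\theta|$. These kernels, and by the semigroup property also $\theta^{3/2}|\nabla\Delta p_\theta|$, are bounded by a constant times
$$\mathsf g_\theta(x,y):=m(B_{\sqrt\theta}(x))^{-1}e^{-d(x,y)^2/20\theta}.$$

For Lipschitz $f$ we have [S14, EKS15]
$$|\nabla P_\theta f|\le e^{r^2\theta}P_\theta|\nabla f|,\qquad \mathcal D_\theta f:=e^{2r^2\theta}P_\theta|\nabla f|^2-|\nabla P_\theta f|^2\ge c\,\theta(\Delta P_\theta f)^2.\tag{2.2}$$
Let $\sigma$ be a unit speed curve. The first inequality and the Hahn–Banach theorem give, for a.e. $s$ and every $\theta$, a vector field $v$ such that for all Lipschitz $f$
$$\frac d{ds}P_\theta f(\sigma(s))=\int\langle v,\nabla f\rangle\,p_\theta(\sigma(s),\cdot)\,dm,\qquad |v|\le e^{r^2\theta}.\tag{2.3}$$

If $f$ is locally a test function, the improved Bochner inequality [G18] says that
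$$\Gamma(f):=\tfrac12\boldsymbol\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle m+r^2|\nabla f|^2m\ \ge\ |\operatorname{Hess}f|^2m.$$
Its polarization therefore satisfies $|\Gamma(f,g)|(E)^2\le\Gamma(f)(E)\,\Gamma(g)(E)$. The definition of the Hessian gives, as measures,
$$\begin{aligned}2\operatorname{div}(\operatorname{Hess}f(\nabla g))&=\boldsymbol\Delta\langle\nabla f,\nabla g\rangle-\langle\nabla f,\nabla\Delta g\rangle+\langle\nabla g,\nabla\Delta f\rangle\\&=2\Gamma(f,g)+2\langle\nabla g,\nabla\Delta f-r^2\nabla f\rangle.\end{aligned}\tag{2.4}$$

### 2.2. Structure theory

Besides the splitting theorem [G13], we use the following facts.

1. Essential dimension is lower semicontinuous under pmGH convergence [K19].
2. If $X$ has essential dimension $3$, then $m$ is a multiple of $\mathcal H^3$ [BGHZ23], and $\operatorname{tr}\operatorname{Hess}=\Delta$ [H18].
3. If such spaces converge to a three-dimensional limit, then $\mathcal H^3$ converges. Balls of almost maximal volume are almost Euclidean [DPG18]. Absence of boundary passes to such limits [BNS22].
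4. An $\mathsf{RCD}(0,2)$ space is a point, a one-dimensional manifold (possibly with boundary) with locally concave density [KiL16], or an Alexandrov surface [LS23].

The next lemma is a version of the transformation theorem of [CJN21]; see also [BNS22, HP22].

**Lemma 2.1.** *For each $\varepsilon>0$ there is $\delta_1>0$ with the following property. Let $(X,d,\mathcal H^3)$ be $\mathsf{RCD}(-\delta_1^3,3)$, and suppose $B_{1/\delta_1}(x)$ has at least $1-\delta_1$ times the Euclidean volume. Let $U:B_1(x)\to\mathbb R^3$ be a $\delta_1$-GH approximation of $B_1(0)$ with $U(x)=0$ and $|\Delta U|\le\delta_1$. Then for each $\rho\le1$ there is a matrix $\Lambda_\rho$, with $|\Lambda_\rho|\le C\rho^{-\varepsilon}$, such that $\Lambda_\rho U$ is a $\rho/100$-GH approximation from $B_\rho(x)$ to $B_\rho(0)$.*

*Proof.* Fix a small absolute constant $q$, and then $\beta\ll\varepsilon q$. As $\delta_1\to0$, $\beta$-approximations with Laplacian at most $\delta_1$ subconverge to a harmonic map on the Euclidean ball. That map is $C\beta$-close to an orthogonal map, so on $B_q(0)$ it is $C\beta q^2$-close to its linear part.

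Hence, for small $\delta_1$, multiplying by a matrix $C\beta$-close to the identity gives a $\beta q$-approximation on $B_q(x)$. Rescaling this ball to unit size decreases the Laplacian, and all smaller balls are almost Euclidean by Bishop–Gromov. Now iterate. ∎

### 2.3. A planar estimate

Fix an open interval $I$, and let $\mathsf C_\rho=\{\zeta\in\mathbb C:|\zeta|<\rho\}\times I$. Sums over radii are always dyadic.

**Lemma 2.2.** *Suppose that complex measures on $\mathsf C_R$ satisfy $(\partial_1+i\partial_2)\Xi=\mu+\partial_2\pi$, and that $4\rho_0\le R$. Then the density of the absolutely continuous part of $\Xi$ satisfies*
$$\frac{\|\Xi^{ac}\|_{L^{1,\infty}(\mathsf C_{\rho_0})}}{\rho_0^{2}}\le C\,\frac{|\Xi|(\mathsf C_R)}{R^2}+C\sum_{\rho_0\le\rho\le R}\Big(\frac{|\mu|(\mathsf C_\rho)}{\rho}+\frac{|\pi|(\mathsf C_\rho)}{\rho^2}\Big).$$

*Proof.* By mollification and Fatou's lemma we may assume the measures are smooth. Take a cutoff $\chi(\zeta)$ equal to $1$ for $|\zeta|\le R/2$. On each horizontal plane, $\chi\Xi$ is the convolution of $1/(2\pi\zeta)$ with $(\partial_1+i\partial_2)(\chi\Xi)$. To the part of the measure $\pi$ in $\mathsf C_{2\rho_0}$, apply the Calderón–Zygmund weak $(1,1)$ inequality. Bound all other terms by the size of the kernel and of its derivative. Then integrate over $I$. ∎

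## 3. Estimates on the heat flow approximation and its flow

In Theorem 1.1 we may take $D=1$, $s=0$ and $t=\eta^2$. The distance in question is at most $C\min\{r,\eta^2\}$, so we may assume that $\eta$ is small and $r\le\eta$.

Multiply $d$ by $1/r$. Then $X$ is $\mathsf{RCD}(-r^2,3)$, and $\gamma$ is defined on $[-1/r,L+1/r]$, where
$$Lr=\eta^2.$$
Fix a small $\varepsilon>0$, and put $\ell=\eta^{1-\varepsilon}$ and $\lambda=\eta^{\varepsilon/4}$. We use the following conventions.

- $A\lesssim B$ means $A\le C(\varepsilon)B$.
- $A\lessapprox B$ means $A\lesssim\eta^{-C\varepsilon}B$ with $C$ absolute.
- $o(1)$ refers to $\eta\to0$.
- A quantity is *negligible* if it is $O(\eta^k)$ for every $k$. Gaussian tails beyond $\eta^{-\varepsilon}$ times the heat scale are negligible.

It suffices to prove, for $\eta\le\eta(\varepsilon)$, that
$$d_{pGH}\big(B_1(\gamma(0)),B_1(\gamma(L))\big)\lessapprox\eta.\tag{3.1}$$

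Let $R_0$ be a large absolute constant. Put $J=[-R_0(L+1),R_0(L+1)]$, $\mathsf d=d(\cdot,\gamma(J))$ and $\mathcal T=\{\mathsf d<R_0\}$. The points and balls used below arise from $\gamma([0,L])$ by a fixed number of bounded enlargements and flows for times $O(L+1)$. By Lemma 3.3(1), we can fix $R_0$ so that they all lie well inside $\mathcal T$.

Normalize $m(B_1(\gamma(0)))=1$. Volumes of equal small balls at nearby interior points of a geodesic are comparable [D25, Sections 5.3 and 6.1]. Hence unit balls in $\mathcal T$ have measure comparable to $1$, and $m(B_\rho)\gtrsim\rho^3$ there.

### 3.1. The approximation

For a function $b$, write
$$Z=\nabla b,\qquad Zf=\langle Z,\nabla f\rangle,\qquad h=\operatorname{Hess}b,\qquad V=e^{4r^2}-|Z|^2,\qquad\mathfrak e=\Gamma(b)+r^2m.$$

**Lemma 3.1.** *There is a function $b$, locally a test function, with the following properties.*

1. *$V\ge0$ and $|\Delta b|+|\nabla\Delta b|\lesssim\min\{1,re^{\mathsf d^2/500}\}$. Also $|P_\theta b(\gamma(t))-t|\lesssim r$ for $t\in J$ and $\theta\le1$.*
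2. *$\int e^{-\mathsf d^2/50}(d\mathfrak e+V\,dm)\lesssim r$.*
3. *For balls in $\mathcal T$, $\fint_{B_\rho}V\lesssim r/\rho$ and $\fint_{B_\rho}|\nabla V|\lesssim r/\rho^2$.*
4. *Let the points $z_s$, $s\in[0,l]$, lie in a bounded ball in $\mathcal T$, with $d(z_s,z_{s'})\ge\frac12|s-s'|-2\ell$. If $\rho(s)\ge\ell$, then $\int_0^l\fint_{B_{\rho(s)}(z_s)}V\,dm\,ds\lessapprox r$.*

*Proof.* Let $p,q$ be the endpoints of $\gamma$. Put $\zeta(x)=x$ for $x\ge1/2r$ and $\zeta(x)=rx^2+1/4r$ otherwise. The functions $f=\zeta(d_p)$ and $f'=\zeta(d_q)$ are $1$-Lipschitz, and their Laplacians are at most $Cr$ by Laplacian comparison. Moreover $f+f'\ge d(p,q)$, with equality on $\gamma(J)$.

Consequently $|P_\theta f-f|\lesssim r$ on $\gamma(J)$ for $\theta\le\Theta:=1000$. The nonnegative measure $\mu=Crm-\boldsymbol\Delta f$ thus satisfies $\int_0^\Theta P_\theta\mu\,d\theta\lesssim r$ there. By (2.1),
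$$\int e^{-d(\gamma(t),\cdot)^2/1500}\,d\mu\lesssim r\qquad(t\in J).$$
Since $\Delta P_\theta f=Cr-P_\theta\mu$, the kernel bounds give (1) for $b=P_\theta f-1/r$ and any $\theta\in[1,2]$.

Next let $N_\theta=e^{-2r^2\theta}P_{\Theta-\theta}|\nabla P_\theta f|^2\le1$. Then
$$-\partial_\theta N_\theta=2e^{-2r^2\theta}P_{\Theta-\theta}\Gamma(P_\theta f).$$
By (2.2), $1-N_2\le2(1-(P_\Theta f\circ\gamma)')+Cr^2$ along $\gamma$. The integral of the right side over $J$ is $\lesssim r$. So for some $\theta\in[1,2]$, both $1-N_\theta$ and $-\partial_\theta N_\theta$ have integral $\lesssim r$ along $\gamma(J)$. The lower bound in (2.1) gives (2).

By (1) and (2), $\int e^{-d(x,\cdot)^2/20}(V\,dm+d|\boldsymbol\Delta V|)\lesssim r$ for $x\in\mathcal T$. The identity $P_{\rho^2}V=P_1V-\int_{\rho^2}^1P_\theta\boldsymbol\Delta V\,d\theta$ yields
$$\fint_{B_\rho(x)}V\lesssim r+\int\frac{e^{-d(x,y)^2/10}}{\rho+d(x,y)}\,d|\boldsymbol\Delta V|(y).$$
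This proves the first part of (3). It also proves (4), because $\int ds/(\ell+d(z_s,y))\lesssim\log(1/\ell)$.

Finally, $\fint_{B_\rho}|\nabla P_\theta\boldsymbol\Delta V|\lesssim r\theta^{-1/2}\max\{\rho,\sqrt\theta\}^{-3}$. Integrating over $\theta\in(0,1)$ gives the second part of (3). ∎

### 3.2. The Regular Lagrangian flow

The field $Z$ has a Regular Lagrangian flow $(\Phi_t)_{t\in\mathbb R}$, which is a group up to null sets. On trajectories that stay in $\mathcal T$, the map $\Phi_t$ changes $m$ by a factor $e^{O(r|t|)}$; see [AT14] and [D25, Section 3]. We discard a null set of trajectories, identify a point with its trajectory, and write $x_t=\Phi_t(x)$.

Put $\mathfrak a=|h|+|\Delta b|+|\nabla\Delta b|$, and
$$M_\theta(x)=\sup_{\theta'\le\theta}\int\mathsf g_{\theta'}(x,\cdot)\,\mathfrak a\,dm,\qquad M=M_1.$$
Almost everywhere, $\mathfrak a\lesssim M_\theta$ and $\lim_{\theta\to0}M_\theta\lesssim\mathfrak a$. Apply the maximal inequality to the contribution of $B_1(x)$, and Cauchy–Schwarz to the rest. Lemma 3.1 then gives
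$$\int e^{-\mathsf d^2/10}M^2\,dm\lesssim r.\tag{3.2}$$

**Lemma 3.2.** *For $\theta\le1$ there is a kernel with $|K_\theta(x,y)|\lesssim(M_\theta(x)+M_\theta(y))\,\mathsf g_\theta(x,y)$ such that*
$$\frac d{dt}p_\theta(x_t,\cdot)=K_\theta(x_t,\cdot)-Zp_\theta(x_t,\cdot),\qquad\frac d{dt}p_\theta(x_t,y_t)=K_\theta(x_t,y_t).$$

*Proof.* Write $ZP_\theta f-P_\theta Zf=\int_0^\theta P_{\theta-s}(Z\Delta-\boldsymbol\Delta Z)P_sf\,ds$ and use (2.4). This gives the first formula, with
$$\begin{aligned}K_\theta(x,y)={}&\int_0^\theta\!\!\int\big\langle2h\nabla p_{\theta-s}(x,\cdot)+p_{\theta-s}(x,\cdot)\nabla\Delta b,\ \nabla p_s(y,\cdot)\big\rangle\,dm\,ds\\&-\Delta b(y)\,p_\theta(x,y).\end{aligned}$$
The second formula follows from the first and the semigroup property.

We have $d(x,z)^2/(\theta-s)+d(z,y)^2/s\ge d(x,y)^2/\theta$. So for $s\ge\theta/2$ the integrand at $z$ is bounded by a constant times
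$$(\theta(\theta-s))^{-1/2}\,\mathfrak a(z)\,\mathsf g_{\theta-s}(x,z)\,\mathsf g_\theta(x,y).$$
The range $s\le\theta/2$ is treated in the same way, with $\mathsf g_s(y,z)$. ∎

Call $x$ *$T$-good* if $\int_{-T}^TM(x_t)\,dt\le\lambda$, where the trajectory is stopped, in each direction, if it leaves $\mathcal T$.

**Lemma 3.3.** *Let $\ell\le S\le10$, $|t|\le T\le L+300S$ and $\rho\ge\sqrt{\ell S}$.*

1. *Suppose two trajectories in $\mathcal T$ start at bounded distance, and each has $\int M\le\lambda$ on a common time interval. Then their distance is constant there up to a factor $1+o(1)$. If $x$ is $T$-good and at bounded distance from $\gamma(t_0)$, then*
$$d(x_t,\gamma(t_0+t))\le\tfrac54d(x,\gamma(t_0))+C\eta^{-\varepsilon}\sqrt{r|t|}.$$
*In particular, good trajectories are not stopped.*
2. *For $F\ge0$, and with stopped trajectories,*
$$\int_{B_\rho\cap\{V\le1/2\}}\int_{-T}^TF(x_t)\,dt\,dm\lesssim\rho\int_{\mathcal T}F\,dm.$$
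*The points of $B_\rho\cap\{V\le1/2\}$ that are not $T$-good have measure $\lesssim\lambda^{-2}Tr\rho$.*
3. *The $T$-good points fill a fraction $1-o(1)$ of $B_\rho$. If $x$ is $T$-good, then $m(B_\rho(x_t))=(1+o(1))\,m(B_\rho(x))$.*
4. *If $x$ is $T$-good, then*
$$\fint_{B_\rho(x)}1_{\{T\text{-good}\}}\,|b\circ\Phi_t-b-t|\lesssim\frac{r|t|}\rho,\qquad|b(x_t)-b(x)-t|\lesssim\sqrt{\ell S}.$$

*Proof.* (1) Lemma 3.2 gives $|\partial_t\log p_\theta(x_t,x_t)|\lesssim M(x_t)$. Thus $m(B_{\sqrt\theta}(x_t))$ stays comparable to $m(B_{\sqrt\theta}(x))$ for every $\theta\le1$. It follows that
$$|p_\theta(x_t,y_t)-p_\theta(x,y)|\lesssim\lambda/m(B_{\sqrt\theta}(x)).$$
Take $\sqrt\theta=d(x,y)/A$ and use (2.1), with first $\beta$ small, then $A$ large, then $\eta$ small. This proves the first assertion.

For the second, let $\mu_t=p_\theta(\gamma(t_0+t),\cdot)m$, and take $v$ from (2.3). By Lemma 3.1(1),
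$$\iint|v-Z|^2\,d\mu_t\,dt\le\int_J\big(2+Cr^2-2(P_\theta b\circ\gamma)'\big)\,dt\lesssim r.$$
By (3.2), $\iint M^2\,d\mu_t\,dt\lesssim r/\theta$. Also
$$\frac d{dt}p_{2\theta}(x_t,\gamma(t_0+t))=\int\big(K_\theta(x_t,\cdot)+\langle\nabla p_\theta(x_t,\cdot),v-Z\rangle\big)\,d\mu_t.$$
So the total change is $\lesssim(\lambda+\sqrt{r|t|/\theta})/m(B_{\sqrt\theta}(x))$. Conclude as before, with $\sqrt\theta=\max\{d(x,\gamma(t_0))/A,\ \eta^{-\varepsilon}\sqrt{r|t|}\}$.

(2) The function $b$ increases along trajectories, at rate at least $1/2$ on $\{V\le1/2\}$. So a trajectory spends time $\lesssim\rho$ in $B_\rho\cap\{V\le1/2\}$. Changing variables gives the first claim. For the second, take $F=M^2$ and use Cauchy–Schwarz and Chebyshev's inequality.

(3) We have $Tr\lesssim\eta^\varepsilon\ell S$. By (2) and Lemma 3.1(3), the fraction of bad points is $\lesssim\lambda^{-2}Tr/\rho^2+r/\rho=o(1)$. The volume comparison follows from (1), applied to good points near $x$ and near $x_t$.

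(4) We have $|\partial_tb(y_t)-1|\le V(y_t)+Cr^2$, and good points of $B_\rho(x)$ stay in $B_{2\rho}(x_t)$. Lemma 3.1(3) gives the first bound. For the second, take $\rho=\sqrt{\ell S}$ and use (1) to compare $x$ with a typical good point of $B_\rho(x)$. ∎

Let $\Phi=\Phi_L$, let $\mathcal G$ be the set of $L$-good points in $B_{10}(\gamma(0))$, and put
$$\mathfrak h(x)=1_{\mathcal G}(x)\Big(\eta^2+\int_0^L|h|(x_t)\,dt\Big)\lesssim\lambda.$$
The next lemma is close to the estimates of [BDS22] and [CGP21] for noncollapsed spaces.

**Lemma 3.4.** *Let $\varphi,\tilde\varphi$ be Lipschitz, with $\tilde\varphi=\varphi\circ\Phi$ on $\mathcal G$. Then, a.e. on $\mathcal G$,*
$$Z\tilde\varphi=(Z\varphi)\circ\Phi,\qquad(1-C\mathfrak h)|\nabla\tilde\varphi|^2\le|\nabla\varphi|^2\circ\Phi.$$

*Proof.* The functions $t\mapsto\tilde\varphi(x_t)$ and $t\mapsto\varphi(x_{L+t})$ agree on $\{t:x_t\in\mathcal G\}$, so their derivatives agree a.e. there. This gives the identity.

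As $\theta\to0$,
$$\frac1{2\theta}\int_{\mathcal G}|\tilde\varphi(x)-\tilde\varphi(y)|^2p_\theta(x,y)\,dm(y)\to|\nabla\tilde\varphi|^2(x)\quad\text{in }L^1(\mathcal G).$$
The same holds for $\varphi$ on $\Phi(\mathcal G)$. Compare the two integrals by changing variables. The measure changes by a factor $1+O(\eta^2)$. With $\mathfrak m_\theta(x)=\int_0^LM_\theta(x_t)\,dt$, Lemmas 3.2 and 3.3 give
$$|p_\theta(\Phi x,\Phi y)-p_\theta(x,y)|\lesssim(\mathfrak m_\theta(x)+\mathfrak m_\theta(y))\,\mathsf g_{2\theta}(x,y).$$
Fix $\theta_0$. At Lebesgue points of $\mathfrak m_{\theta_0}$, the resulting error has upper limit $\lesssim\mathfrak m_{\theta_0}(\operatorname{lip}\tilde\varphi)^2$. Finally $\operatorname{lip}\tilde\varphi=|\nabla\tilde\varphi|$ a.e., and $\lim_{\theta_0\to0}\mathfrak m_{\theta_0}\lesssim\mathfrak h$. ∎

## 4. Hessian estimates on thin tubes

Fix $S\in[\ell,10]$, $0<L_0\le\min\{L,S\}$ and a point $o$. Put
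$$w=2\eta^{-\varepsilon}\sqrt{\ell S},\qquad\kappa=\min\{1,L_0/w\},\qquad\mathcal R=B_{200S+w}(o).$$
In this section *good* means $100S$-good. We write $T_\rho(x)$ for the $\rho$-neighbourhood of the curve $c_x=\{x_t:|t|\le100S\}$.

**Proposition 4.1.** *Let $\nu$ be a finitely supported measure on the good points of $B_{5S}(o)$ such that*
$$\nu\{x:y\in T_\rho(x)\}\le\rho\qquad\text{for all }y\in X\text{ and }\rho\ge w.\tag{4.1}$$
*Then*
$$\int\!\!\int_0^{L_0}\fint_{B_w(x_t)}|h|\,dm\,dt\,d\nu(x)\lessapprox\sqrt{L_0\,\mathfrak e(\mathcal R)}+\frac{L_0r}\ell.$$

Subtract a constant so that $b(o)=0$. For a measure $\mu$, or a function regarded as a density, set
$$\Pi_\rho(z)=B_\rho(z)\cap\{|b-b(z)|<2w\},\qquad\langle\mu\rangle_{z,\rho}=\frac{\mu(\Pi_\rho(z))}{\rho^2w}.$$
By Lemma 3.3(4), a given point lies in $\Pi_\rho(x_t)$ for a set of $t\in[0,L_0]$ of length $\lesssim\kappa w$. Hence (4.1) gives, for $w\le\rho\le\max\{w,S\}$,
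$$\int\!\!\int_0^{L_0}\langle\mu\rangle_{x_t,\rho}\,dt\,d\nu\lesssim\frac\kappa\rho\,\mu(\mathcal R).\tag{4.2}$$

We will also rescale around middle points of good trajectories, at scales $R$ with $w\le R=o(S)$. By Lemma 3.3(4), the trajectories converge to lines, and $b$ converges to a $1$-Lipschitz function growing at unit rate along them. The limit therefore splits as $\mathbb R\times X'$, and the limit of $b$ is the first coordinate.

### 4.1. A covering lemma

Let $\delta=\delta(\varepsilon)>0$ be chosen as in Lemma 4.4 below. Call a scale $\varrho$ *regular* at $x$ if $X$ is three-dimensional and $\mathcal H^3(B_{\varrho/\delta}(x))$ is at least $1-\delta$ times the Euclidean value. Let $\varrho(x)$ be the largest regular scale of the form $2^kw$ in $[2w,\eta^{3\varepsilon}S]$. If there is none, put $\varrho(x)=w$. Write
$$W(z,\rho)=\rho^3/m(B_\rho(z))\lesssim1.$$

**Lemma 4.2.** *For each $\varrho$, the set $\{x\in\operatorname{supp}\nu:\varrho(x)=\varrho\}$ can be partitioned into groups $\mathcal S_j\ni x^j$ such that*
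$$\sum_jW(x^j,\varrho)\lessapprox1,\qquad\nu(\mathcal S_j)\le2\varrho,$$
*and $c_x\cap\{|b|<50S\}\subset T_{2\varrho}(x^j)$ for $x\in\mathcal S_j$.*

*Proof.* Slide each point along its trajectory to $\{b=0\}$. Choose a maximal $\varrho$-separated subset $\mathcal Z$ of the resulting points, and form the groups by proximity to $\mathcal Z$. By Lemma 3.3 and (4.1), it remains to prove $\sum_{z\in\mathcal Z}W(z,\varrho)\lessapprox1$.

If $2\varrho>\eta^{3\varepsilon}S$, this follows from doubling. Otherwise $2\varrho$ is not regular at these points. In the three-dimensional case, Lemma 3.3(3) and Bishop–Gromov then show that every ball centred in $\mathcal Z$ with radius in $[2\varrho/\delta,S]$ has volume ratio at most $1-\delta/2$.

We claim that there is $q_0(\varepsilon)>0$ such that, for small $\eta$, the following holds. For $z\in\mathcal Z$ and $\eta^{-\varepsilon}\varrho\le R\le\eta^\varepsilon S$, there is $q\in[q_0,1/2]$ such that $\mathcal Z\cap B_R(z)$ is covered by balls $B_{qR}(z_i)$, $z_i\in\mathcal Z$, with
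$$\sum_iW(z_i,qR)\le q^{-\varepsilon}W(z,R).\tag{4.3}$$

Suppose not. Take counterexamples with $q_0,\eta\to0$, rescale by $1/R$, and normalize the measures. The limit is $\mathbb R\times X'$ with $X'$ an $\mathsf{RCD}(0,2)$ space. The sets $\mathcal Z\cap B_R(z)$ converge to a compact set $\mathcal Z_\infty\subset\{0\}\times X'$. Consider $\sum W(z_i,q)$ over a maximal $q/2$-separated subset of $\mathcal Z_\infty$, as $q\to0$.

- If $X'$ is a point, the sum is bounded.
- If $X'$ is one-dimensional, its density is locally concave, so it is bounded below by a multiple of the truncated distance to the endpoints. The sum is $O(\log(1/q))$.
- If $X'$ is a surface, the convergence is noncollapsed and $X'$ has no boundary. By volume convergence, each point of $\mathcal Z_\infty$ is a cone point of angle at most $2\pi(1-\delta/2)$. There are finitely many such points, so the sum is bounded.

In every case the sum is less than $q^{-\varepsilon}/2$ for some $q$. This gives (4.3) far along the sequence, a contradiction.

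Now cover $\mathcal Z$ by $\lessapprox1$ balls of radius $\eta^\varepsilon S$, and iterate the claim until the radii fall below $\eta^{-\varepsilon}\varrho$. The sum of $R^\varepsilon W$ over the covering does not increase. Each final ball contains $\lessapprox1$ points of $\mathcal Z$, and Bishop–Gromov finishes the proof. ∎

### 4.2. Charts along trajectories and their curvature

In this subsection and the next, fix a group $\mathcal S_j$ with $\varrho\ge2w$. Then $m=c_0\mathcal H^3$ with $c_0\gtrsim1$. **We temporarily replace $m$ by $\mathcal H^3$.** This divides $\mathfrak e$ by $c_0$, leaves averages unchanged, and preserves the upper bounds in Lemma 3.1 and (3.2).

By Lemma 3.3(3), balls of radius $\varrho/\delta$ along $c_{x^j}$ have volume ratio at least $1-2\delta$. Put $\Omega=\{|b|<20S\}$ and $\rho^+=\eta^{-\varepsilon}\rho$.

Fix a nonzero function $\beta\in C_c^\infty(1,2)$ with $\beta\ge0$. Let $y$ be a good point within $C(\varepsilon)\varrho$ of $c_{x^j}$, with $|b(y)|\le7S$. For $w\le\rho\lesssim\varrho$ define
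$$k=k_{y,\rho}=\int\beta(\theta/\rho^2)\int_{-100S}^{100S}p_\theta(y_t,\cdot)\,dt\,d\theta.$$

**Lemma 4.3.** *We have $k\gtrsim1$ on $\Omega\cap T_{10\rho}(y)$, and*
$$k+\rho|\nabla k|+\rho^2|\Delta k|+\rho^3|\nabla\Delta k|\lesssim e^{-d(\cdot,c_y)^2/C\rho^2}.$$
*Moreover, up to a negligible error,*
$$\int_{\Omega\cap T_{\rho^+}(y)}\big(|Zk|^2+\rho^2|\nabla Zk|^2+\rho^4|Z\Delta k|^2\big)\lesssim\int_{T_{2\rho^+}(y)}M^2+\rho^2\int M(y_t)^2\,dt.$$

*Proof.* The pointwise bounds follow from the kernel bounds and Lemma 3.3(4).

By Lemma 3.2, $Zp_\theta(y_t,\cdot)=K_\theta(y_t,\cdot)-\partial_tp_\theta(y_t,\cdot)$. The total derivative contributes endpoint terms, which are negligible on $\{|b|<30S\}$. Apart from these,
$$|Zk|\lesssim M+\rho^{-1}\int M(y_t)\,e^{-d(y_t,\cdot)^2/C\rho^2}\,dt.$$
The same holds for $\rho^2Z\Delta k$, because $\rho^2\Delta k$ is given by the formula for $k$ with $-\beta'$ in place of $\beta$. Squaring and integrating bounds these two terms.

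For the gradient term, use Caccioppoli's inequality at scale $\rho$ for the equation
$$\boldsymbol\Delta Zk=Z\Delta k+2\operatorname{div}(h\nabla k)-\langle\nabla k,\nabla\Delta b\rangle,$$
which is (2.4). ∎

Let $A=A(\varepsilon)$ be large, with $\delta\ll1/A$. At scale $A\varrho$ the space near $x^j$ is almost $\mathbb R^3$, and we regard $b$ as the vertical coordinate. Choose good points $y^1,y^2$ within $A\varrho/10$ of the horizontal positions $A\varrho e_1$ and $A\varrho e_2$. By Lemma 3.3(2), we can arrange that $\varrho^2\int M(y^i_t)^2\,dt\lesssim r$. Set
$$u_i=A\varrho\,k_{y^i,A\varrho}\ \ (i=1,2),\qquad u_3=b,\qquad U=(u_1,u_2,u_3),\qquad\mathsf G=(\langle\nabla u_i,\nabla u_l\rangle)_{i,l}.$$
We have $Z\mathsf G_{ii}=2\langle\nabla u_i,\nabla Zu_i\rangle-2h(\nabla u_i,\nabla u_i)$. Lemma 4.3 therefore gives the first estimate below, for $i=1,2$ and up to a negligible error. The second follows by testing $\Gamma(u_i)$ against good cutoff functions at scale $\varrho$.
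$$\int_{\Omega\cap T_{7\varrho^+}(x^j)}|Z\mathsf G_{ii}|^2\lesssim r,\qquad\Gamma(u_i)\big(T_{7\varrho^+}(x^j)\big)\lessapprox S.\tag{4.4}$$

**Lemma 4.4.** *If $A$ is large enough and then $\delta$ is small enough, the following holds for $z=x_t$ with $x\in\mathcal S_j$ and $0\le t\le L_0$:*
$$|U(y)-U(y')|\gtrsim d(y,y')^{1+\varepsilon}\ \text{ on }B_\varrho(z),\qquad\bar{\mathsf G}:=\fint_{B_w(z)}\mathsf G\gtrapprox\mathrm{Id}.$$

*Proof.* Rescale by $1/(A\varrho)$ around $z$, and let $\delta,\eta\to0$. The trajectories of $x^j,y^1,y^2$ converge to vertical lines in $\mathbb R^3$. By Lemma 3.3(1) and (4), their horizontal triangle is congruent to the initial one.

By convergence of heat kernels, $u_1$ and $u_2$ converge to a fixed, strictly decreasing radial profile around the second and third lines. The limit of $U$ is therefore smooth, with uniformly invertible differential near the first line.

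It follows that on balls of radius $4\varrho$ near $z$, rescaled to unit size, an affine image of $U$ is a $C/A$-GH approximation with Laplacian at most $C/A$. Apply Lemma 2.1 at the points of $B_\varrho(z)$. This gives the first claim.

The Poincaré inequality, applied to linear combinations of the components of $\Lambda_wU$, gives $\Lambda_w\bar{\mathsf G}\Lambda_w^{t}\gtrsim\mathrm{Id}$. This is the second claim. ∎

Fix a smooth probability density $\phi$ supported in $[-4w,4w]$, with $\phi\gtrsim1/w$ on $[-3w,3w]$ and $|\phi'|\lesssim w^{-2}$. Let $\Psi$ be its distribution function. For Sobolev functions $F$ with compact support or Gaussian decay, and $a\in\mathbb R$,
$$\int\phi(b-a)\,F\,|Z|^2=-\int\Psi(b-a)\,(ZF+F\Delta b).\tag{4.5}$$
Take $F$ to be a cutoff, and use that $\fint V\lesssim r/w=o(1)$ on each ball of radius $w$. For $\rho\ge w$ we obtain
$$m\big(B_\rho\cap\{|b-a|<w\}\big)\lesssim\rho^2w,\qquad\int_{B_\rho\cap\{|b-a|<w\}}V\lesssim\rho^2r.\tag{4.6}$$

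Define the curvature measure of the chart by $\mathfrak w=\Gamma(u_1)+\Gamma(u_2)+\mathfrak e+\varrho^{-2}m$. For $x\in\mathcal S_j$ and $w\le\rho\le2\varrho$, let
$$\omega_\rho(x)=\frac rw+\sup_{|a|\le10S}\frac1w\,\mathfrak w\big(T_\rho(x)\cap\{|b-a|<2w\}\big).$$
This is nondecreasing in $\rho$, and $\omega_\rho\gtrsim\rho^2/\varrho^2$.

**Lemma 4.5.** $\displaystyle\int_{\mathcal S_j}\omega_\rho\,d\nu\lessapprox\rho/\kappa$.

*Proof.* Recall that $\nu(\mathcal S_j)\le2\varrho\le S$ and $rS\le w^2$. By (4.1) and (4.6), the terms $r/w$, $\mathfrak e$ and $\varrho^{-2}m$ each contribute $\lesssim\rho$. It remains to treat $\Gamma(u_i)$ for $i=1,2$. Write $n=\mathsf G_{ii}$. We omit negligible errors.

Given $x$, use Lemma 3.3(2) to choose a good point $y\in B_\rho(x)$ with $\rho^2\int M(y_t)^2\,dt\lesssim\int_{T_{2\rho}(x)}M^2$. Let $\chi=k_{y,\rho}$, so that $\chi\gtrsim1$ on $\Omega\cap T_\rho(x)$. Define
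$$\mathcal J(a)=\int\phi(b-a)\,\chi\,d\Gamma(u_i),\qquad E(x)=\int_{T_{3\rho^+}(x)}\big(M^2+1_\Omega|Zn|^2\big).$$
We must bound $\sup_{|a|\le10S}\mathcal J(a)$. Two integrations by parts give
$$2\mathcal J(a)=\int\phi(b-a)\,n\Delta\chi+\int\phi'(b-a)\,(nZ\chi-\chi Zn)+O\Big(\varrho^{-2}\!\int\phi(b-a)\chi\Big).$$
By (4.6), Lemma 4.3 and Cauchy–Schwarz, the second term is $\lessapprox\rho w^{-3/2}\sqrt E$. The third is $\lessapprox\rho^2/\varrho^2$.

In the first term, inserting the factor $|Z|^2$ costs $\lessapprox r/w$, by (4.6). Now apply (4.5) with $F=n\Delta\chi$. The values at two heights differ by at most
$$\int_\Omega\big(|ZF|+|F\Delta b|\big)\lessapprox\rho^{-2}\sqrt{\rho^2S}\,\sqrt E.$$
Comparing $\mathcal J(a)$ with its average over $[-10S,10S]$, we find
$$\sup_a\mathcal J(a)\lessapprox\frac{\Gamma(u_i)(\Omega\cap T_{3\rho^+}(x))}S+\Big(\frac{\sqrt S}\rho+\frac\rho{w^{3/2}}\Big)\sqrt{E(x)}+\frac rw+\frac{\rho^2}{\varrho^2}.$$

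Integrate in $x$. By (4.1), (3.2) and (4.4), the first term contributes $\lessapprox\rho$, and $\int E\,d\nu\lessapprox\rho r$. Hence $\int\sqrt E\,d\nu\lessapprox\sqrt{S\rho r}$, and the total is $\lessapprox\rho\,(1+S\sqrt r\,w^{-3/2})$. Finally
$$S\sqrt r=S\eta/\sqrt L\le w^2/\sqrt{L_0},$$
so the bracket is at most $1+\sqrt{w/L_0}\le2/\kappa$. ∎

### 4.3. The Codazzi equation

**Lemma 4.6.** *For $z=x_t$ with $x\in\mathcal S_j$ and $0\le t\le L_0$,*
$$\fint_{B_w(z)}|h|\lessapprox r+\sum_{w\le\rho\le\varrho}\Big(\sqrt{\langle\mathfrak e\rangle_{z,\rho}\,\omega_{2\rho}(x)}+\langle|\nabla V|\rangle_{z,\rho}\Big).$$

*Proof.* **Step 1: oscillation of the metric.** Let $\mathsf G_\rho=\fint_{B_\rho(z)}\mathsf G$. Since $|\nabla\mathsf G|^2m\lesssim\mathfrak w$, the Poincaré inequality gives
$$\fint_{B_\rho(z)}|\mathsf G-\mathsf G_\rho|^2\lesssim\rho^2\fint_{B_\rho(z)}|\nabla\mathsf G|^2\lesssim\omega_\rho(x).$$
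Telescoping yields $|\mathsf G_{2\rho}-\bar{\mathsf G}|^2\lessapprox\omega_{2\rho}(x)$. Apply (4.5) to $|\mathsf G-\mathsf G_{2\rho}|^2$ times a cutoff supported in $B_{2\rho}(z)$, and remove the factor $|Z|^2$ by (4.6). This gives
$$\big\langle|\mathsf G-\bar{\mathsf G}|^2\big\rangle_{z,\rho}\lessapprox\omega_{2\rho}(x).\tag{4.7}$$

**Step 2: the equation.** Consider the symmetric tensor
$$Y=|Z|^2h-Z\otimes hZ-hZ\otimes Z+h(Z,Z)\,\mathrm{Id}.$$
Using $hZ=-\frac12\nabla V$ and $\operatorname{tr}h=\Delta b$, we have
$$YZ=0,\qquad\big|Y-|Z|^2h\big|\lesssim|\nabla V|,\qquad|\operatorname{tr}Y|\lesssim r+|\nabla V|.\tag{4.8}$$
For $u=u_1$ or $u=u_2$, write
$$Y\nabla u=\big[|Z|^2h\nabla u-(Zu)\,hZ\big]-\big[h(Z,\nabla u)Z-h(Z,Z)\nabla u\big].$$
By (2.4) and the product rule, the divergence of the first bracket is a measure bounded by a constant times
$$|\Gamma(b,u)|+\Gamma(b)+\big(r+|h|^2+|h||\operatorname{Hess}u|\big)m.$$

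For the second bracket, use the identity
$$\operatorname{div}\big(\langle\nabla u,\nabla f\rangle Z-(Zf)\nabla u\big)=\big\langle\nabla f,\ \Delta b\,\nabla u-\Delta u\,Z+\operatorname{Hess}u(Z)-h\nabla u\big\rangle.$$
It holds for test functions $f$, and by density for $f=\frac12|Z|^2$. Since $|\Delta u|\lesssim1/\varrho$, we conclude that for Borel sets $B\subset B_\varrho(z)$,
$$|\operatorname{div}(Y\nabla u)|(B)\lesssim\sqrt{\mathfrak e(B)\,\mathfrak w(B)}.\tag{4.9}$$

**Step 3: coordinates.** Make an affine change of $(u_1,u_2)$ so that they vanish at $z$ and the upper left $2\times2$ block of $\bar{\mathsf G}^{-1}$ is the identity. By Lemma 4.4, its linear part and the inverse have norm $\lessapprox1$. Put
$$Y_{il}=Y(\nabla u_i,\nabla u_l),\qquad e=r+|\nabla V|+|h|\,|\mathsf G-\bar{\mathsf G}|.$$

Let $\mathcal N$ be the set where $|\mathsf G-\bar{\mathsf G}|$ is at most half the least eigenvalue of $\bar{\mathsf G}$. Off $\mathcal N$ we have $|h|\lessapprox e$. On $\mathcal N$ the gradients $\nabla u_i$ form a frame with $\mathsf G\gtrapprox\mathrm{Id}$, and $\operatorname{tr}Y=\sum_{i,l\le2}(\mathsf G^{-1})_{il}Y_{il}$ because $YZ=0$. So (4.8) gives
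$$|Y_{11}+Y_{22}|\lessapprox e,\qquad|h|\lessapprox1_{\mathcal N}\,|Y_{11}-iY_{12}|+e.\tag{4.10}$$

Use the cylinders $\mathsf C_\rho$ with $I=(b(z)-2w,b(z)+2w)$. The image $U(B_w(z))$ lies in some $\mathsf C_{\rho_0}$ with $w\le\rho_0\lessapprox w$. By Lemma 4.4, for $\rho\ge\rho_0$ the preimage of $\mathsf C_\rho$ in $B_\varrho(z)$ lies in some $\Pi_{\rho'}(z)$ with $\rho'\lessapprox\rho$.

If $\varrho\lessapprox w$, then $\omega_w\gtrapprox1$, and the lemma follows from Cauchy–Schwarz. Otherwise there is $R\ge4\rho_0$, with $R\gtrapprox\varrho$, such that the preimage of $\mathsf C_R$ lies in $B_{\varrho/2}(z)$.

Push measures on $B_\varrho(z)$ forward by $U$, and let $\mu_i=U_*\operatorname{div}(Y\nabla u_i)$. Test against functions of $U$. Since $YZ=0$, no vertical derivative appears, and on $\mathsf C_R$
$$\partial_1U_*(Y_{i1}m)+\partial_2U_*(Y_{i2}m)=\mu_i\qquad(i=1,2).$$
Therefore $\Xi=U_*((Y_{11}-iY_{12})m)$ satisfies
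$$(\partial_1+i\partial_2)\,\Xi=\mu_1-i\mu_2+i\,\partial_2U_*\big((Y_{11}+Y_{22})m\big).$$

The map $U$ is injective. By the area formula, $\Xi$ has density $(Y_{11}-iY_{12})/\sqrt{\det\mathsf G}$ on $U(\mathcal N)$, and $1\lessapprox\det\mathsf G\lessapprox1$ on $\mathcal N$. Lemma 2.2, (4.9) and (4.10) now give
$$w^{-3}\|h\|_{L^{1,\infty}(B_w(z))}\lessapprox\langle|h|\rangle_{z,\varrho}+\sum_{w\le\rho\le\varrho}\Big(\sqrt{\langle\mathfrak e\rangle_{z,\rho}\,\omega_\rho(x)}+\langle e\rangle_{z,\rho}\Big).$$
By (4.6), (4.7) and $\omega_\varrho\gtrsim1$, this is bounded by the right side of the lemma.

Finally, integrating the distribution function gives
$$\fint_{B_w(z)}|h|\lesssim\log(1/\eta)\,w^{-3}\|h\|_{L^{1,\infty}(B_w(z))}+\eta^2\langle\mathfrak e\rangle_{z,w}^{1/2}.$$
The last term is admissible because $\omega_w\gtrsim\eta^2$. ∎

### 4.4. Proof of Proposition 4.1

We return to the original measure $m$. There are $\lessapprox1$ values of $\varrho$, so it suffices to treat one.

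Suppose $\varrho=w$. By Cauchy–Schwarz,
$$\fint_{B_w(z)}|h|\le\sqrt{\langle\mathfrak e\rangle_{z,w}\,W(z,w)}.$$
Lemmas 3.3(3) and 4.2 give $\iint W(x_t,w)\,dt\,d\nu\lessapprox L_0w$ over these points. With (4.2), their contribution is $\lessapprox\sqrt{L_0\,\mathfrak e(\mathcal R)}$.

Suppose $\varrho\ge2w$. Then $W(x^j,\varrho)\gtrsim1/c_0$, so there are $\lessapprox c_0$ groups. Integrate Lemma 4.6, and apply Cauchy–Schwarz over all groups together, using (4.2) and Lemma 4.5. Each $\rho$ contributes
$$\lessapprox\Big(\frac{\kappa\,\mathfrak e(\mathcal R)}{c_0\rho}\Big)^{1/2}\Big(\frac{c_0L_0\rho}\kappa\Big)^{1/2}+\frac\kappa\rho\int_{\mathcal R}|\nabla V|\,d\mathcal H^3.$$
By Lemma 3.1(3), the last integral is $\lesssim Sr$, and $\kappa Sr/\rho\le L_0Sr/w^2\le L_0r/\ell$. The term $r$ in Lemma 4.6 contributes $\lesssim L_0r$. ∎

## 5. Gromov–Hausdorff approximation

### 5.1. Proof of main lemma

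Let $x,y\in\mathcal G\cap B_3(\gamma(0))$, and let $\sigma:[0,l]\to X$ be a unit speed geodesic from $x$ to $y$. Put
$$S(s)=\ell+\min\{s,l-s\},\qquad\theta(s)=\ell S(s),\qquad w(s)=\eta^{-\varepsilon}\sqrt{\theta(s)},$$
$$[F]_s=\fint_{B_{w(s)}(\sigma(s))}F\,dm,\qquad a(s)=e^{2r^2}-|(b\circ\sigma)'(s)|\ge0.$$
The weight $a$ is small where $\sigma$ runs along the flow.

**Lemma 5.1** (Main lemma). $\displaystyle d(\Phi x,\Phi y)-d(x,y)\lessapprox\eta+\int_0^la(s)\,[\mathfrak h]_s\,ds.$

*Proof.* Let $u=d(\Phi x,\cdot)$. By Lemma 3.3, there are $C$-Lipschitz functions $\tilde u,\psi$ on $X$, with $|\psi|\lesssim\ell$, such that
$$\tilde u=u\circ\Phi,\qquad\psi=b\circ\Phi-b-L\qquad\text{on }\mathcal G.$$
Set $u_\pm=\tilde u\mp\psi$ and $\varphi_\pm=u_\pm\mp b$. On $\mathcal G$, the function $\varphi_\pm$ equals $(u\mp b)\circ\Phi$ plus a constant. Expand $|\nabla u|^2\le1$ in terms of $u\mp b$ and apply Lemma 3.4:
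$$1\ge(1-C\mathfrak h)|\nabla\varphi_\pm|^2\pm2Z\varphi_\pm+|Z|^2\circ\Phi\qquad\text{a.e. on }\mathcal G.$$
Since $V\ge0$, it follows that a.e. on $X$
$$|\nabla u_\pm|^2\le1+1_{\mathcal G}\,V\circ\Phi+C1_{\mathcal G^c}+C\,\mathfrak h\,|\nabla\varphi_\pm|^2.\tag{5.1}$$

Let $I(s)=P_{2\theta(s)}\tilde u(\sigma(s))$, and define $I_\pm$ in the same way from $u_\pm$. Then
$$d(\Phi x,\Phi y)\le I(l)-I(0)+C\ell.$$
Fix $s$. Let $\mu=p_\theta(\sigma(s),\cdot)m$, take $v$ from (2.3), and put $\xi=\nabla P_\theta u_\pm$ and $\bar Z=\nabla P_\theta b$. We have
$$I_\pm'=\int\big(\langle v,\xi\rangle+2\theta'\Delta P_\theta u_\pm\big)\,d\mu.$$
Use $2\langle v,\xi\rangle=|v|^2+|\xi|^2-|v-\xi|^2$, (2.2) and $|\theta'|=\ell$. This gives
$$2I_\pm'\le1+Cr^2+\frac{C\ell}{S(s)}+\int\Big(P_\theta|\nabla u_\pm|^2-\tfrac12\mathcal D_\theta u_\pm-|v-\xi|^2\Big)\,d\mu.\tag{5.2}$$

We insert (5.1) and examine its last term. By the first inequality in (2.2), at a.e. point $z$,
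$$\int\big(e^{r^2\theta}|\nabla f|-|\nabla P_\theta f|(z)\big)^2\,p_\theta(z,\cdot)\,dm\le\mathcal D_\theta f(z).$$
Apply this to $f=\varphi_\pm$. Since $\mathfrak h\lesssim\lambda$ and $\mathcal D_\theta$ is a nonnegative quadratic form,
$$P_\theta\big(\mathfrak h|\nabla\varphi_\pm|^2\big)\lesssim|v\mp\bar Z|^2P_\theta\mathfrak h+\lambda\big(|v-\xi|^2+\mathcal D_\theta u_\pm+\mathcal D_\theta b\big).$$
The terms $\lambda|v-\xi|^2$ and $\lambda\mathcal D_\theta u_\pm$ are absorbed in (5.2).

By Lemma 3.1(1), the functions $P_\theta b-b$ and $P_{2\theta}b-b$ are $Cr$-Lipschitz near $\sigma$. Hence $\mathcal D_\theta b\le V+Cr$ there, and (2.3) gives
$$\int|v\mp\bar Z|^2\,d\mu\le2\mp2(b\circ\sigma)'(s)+Cr.$$
For each $s$, choose the sign that makes this at most $2a(s)+Cr$.

This choice costs little. Since $|\theta'|\le\sqrt\theta$, the kernel bounds and Lemma 3.3(4) give, up to a negligible error,
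$$|I'-I_\pm'|\lessapprox\frac{[|\psi|]_s}{w(s)}\lessapprox\frac{\eta^2}{w(s)^2}+[1_{\mathcal G^c}]_s.$$
Note that $\eta^2/w(s)^2\le\ell/S(s)$. Replacing heat kernel averages by ball averages, we obtain
$$I'(s)-1\lessapprox\frac\ell{S(s)}+\big[V+1_{\mathcal G}\,V\circ\Phi+1_{\mathcal G^c}\big]_s+a(s)\,[\mathfrak h]_s.$$

It remains to integrate the first two terms. The first gives $\lesssim\ell\log(1/\ell)\lessapprox\eta$. Lemma 3.1(4) bounds the integral of $[V]_s$. It also bounds that of $[1_{\mathcal G}V\circ\Phi]_s$, when applied to the images under $\Phi$ of good points within $2\ell$ of $\sigma(s)$.

Finally, $1_{\mathcal G^c}\le2V+1_{\mathcal G^c\cap\{V\le1/2\}}$. Consider an interval on which $S(s)\in[S/2,S]$. Its balls lie in one ball of radius $\lessapprox S$. Each has measure $\gtrsim w(s)^3$, and a given point belongs to them for a set of $s$ of length $\lesssim w(s)$. By Lemma 3.3(2), the interval contributes
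$$\lessapprox(\ell S)^{-1}\lambda^{-2}\eta^2S\lessapprox\eta.$$
There are $\lesssim\log(1/\ell)$ such dyadic intervals. ∎

### 5.2. Proof of main theorem

Fix an interval on which $S(s)\in[S/2,S]$, and let $w$ be as in Section 4. Choose $(L+300S)$-good points $z^s$, piecewise constant in $s$, within $2\sqrt{\ell S}$ of $\sigma(s)$. By Lemma 3.3,
$$[\mathfrak h]_s\lesssim\eta^2+\int_0^L\fint_{B_w(z^s_t)}|h|\,dm\,dt.$$

If $L\le S$, put $L_0=L$. Otherwise divide $[0,L]$ into equal intervals of length $L_0\in[S/2,S]$. Let $\nu_k$ be the image of $a(s)\,ds$ under $s\mapsto z^s_{kL_0}$. It is supported in a ball $B_{5S}(o_k)$.

We check (4.1). Suppose that the $\rho$-tubes belonging to $s<s'$ meet, where $w\le\rho\le S$; for larger $\rho$ the bound is immediate. Flowing back by Lemma 3.3(1), we find $|t|\le200S$ with $d(z^s,z^{s'}_t)\le4\rho$. By Lemma 3.3(4),
$$s'-s\le|t|+C\rho,\qquad|b(\sigma(s'))-b(\sigma(s))|\ge|t|-C\rho.$$
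Therefore $\int_s^{s'}a\lesssim\rho$, and a fixed multiple of $\nu_k$ satisfies (4.1).

The corresponding regions $\mathcal R_k$ have overlap $\lessapprox1$, because $b(o_k)=b(o_0)+kL_0+O(S)$ and $w\lessapprox S$. Proposition 4.1 and Lemma 3.1(2) give, on our interval,
$$\int a(s)\,[\mathfrak h]_s\,ds\lessapprox\eta^2+\sum_k\sqrt{L_0\,\mathfrak e(\mathcal R_k)}+\frac{Lr}\ell\lessapprox\sqrt{Lr}=\eta.$$
Sum over the dyadic intervals. Lemma 5.1 then yields $d(\Phi x,\Phi y)-d(x,y)\lessapprox\eta$.

The same argument applies to $\Phi_{-L}$ on the $L$-good points of $B_3(\gamma(L))$. By Lemma 3.3, good points are $\ell$-dense at both ends, and nearby good trajectories stay close. This has three consequences.

1. The reverse inequality holds, so $\Phi$ has distortion $\lessapprox\eta$ on $\mathcal G\cap B_2(\gamma(0))$.
2. The image of this set is $C\ell$-dense in $B_{3/2}(\gamma(L))$.
3. Good points within $\ell$ of $\gamma(0)$ are sent within $C\ell$ of $\gamma(L)$, by Lemma 3.3(1).

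Since $X$ is a length space, (3.1) follows. As $\varepsilon$ is arbitrary, Theorem 1.1 is proved. ∎

## 6. Sharpness of the exponent

As in the examples of [CN12], we deform a positively curved cross-section while keeping its volume form fixed.

*Proof of Theorem 1.2.* Choose $\beta\in C_c^\infty(-1,1)$ with $\beta(z)=-z^2$ near $0$. On $S^2$ consider
$$g_a=\varphi_a^{-1}dz^2+\varphi_a\,d\vartheta^2,\qquad\varphi_a=1-z^2+a\beta(z).$$
These metrics have the same area form. For small $a$ their curvature is at least $1/2$, and it equals $1+a$ near the equator.

Let $a(t)$ increase smoothly from $0$ to $c_1\sqrt\tau$ on $[0,\tau]$ and be constant elsewhere, with $\int\dot a^2\le2c_1^2$. On $\mathbb R\times S^2$ take
$$g=dt^2+\epsilon^2f(t)^2g_{a(t)}.$$
The shape operator of a slice is $(f'/f)\mathrm{Id}+\dot aB_a$, where $B_a$ is trace-free and smooth in $a$. For a unit vector $e$ tangent to a slice with $t\in[0,\tau]$, the Riccati, Codazzi and Gauss equations give
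$$\mathrm{Ric}(\partial_t,\partial_t)=-\frac{2f''}f-\dot a^2|B_a|^2,\qquad|\mathrm{Ric}(\partial_t,e)|\le\frac{C|\dot a|}{\epsilon f},\qquad\mathrm{Ric}(e,e)\ge\frac1{2\epsilon^2f^2}-C(\tau).$$
For small $\epsilon$, completing the square gives $\mathrm{Ric}\ge(-2f''/f-C_1\dot a^2)\,dt^2$ on $[0,\tau]$, with $C_1$ absolute.

Let $f$ solve $f''=(\frac14-C_1\dot a^2)f$, with $f=e^{t/2}$ for $t\le0$. If $c_1$ is small, then $0\le f'/f\le\frac12$ everywhere. So $\mathrm{Ric}\ge-1$ on $[0,\tau]$. Elsewhere $g$ is a warped product with $\mathrm{Ric}\ge-\frac12$. The metric is complete, and $\gamma(t)=(t,o)$ is a line. We take $o$ on the equator.

Let $r=\mu\epsilon$, with $\mu>0$ small and fixed. As $\epsilon\to0$, the two balls, rescaled by $1/r$, converge to unit balls in $\mathbb R\times S^2_{\kappa_0}$ and $\mathbb R\times S^2_{\kappa_1}$. The curvatures are
$$\kappa_0=\mu^2,\qquad\kappa_1=\mu^2(1+c_1\sqrt\tau)/f(\tau)^2.$$
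Since $f(\tau)=1+O(\tau)$, we have $\kappa_1-\kappa_0\ge c\sqrt\tau$.

Let $\Sigma(\kappa)$ be the largest sum of the six distances between four points in the closed unit ball of $\mathbb R\times S^2_\kappa$. This invariant is $12$-Lipschitz for $d_{GH}$. In normal coordinates every distance is nonincreasing in $\kappa$. Its derivative is negative unless the $S^2$-components of the two points are linearly dependent.

For $\kappa=0$ the maximizers are the inscribed regular tetrahedra. So for small $\kappa$, every maximizer contains a pair of points whose $S^2$-components are uniformly independent. Evaluating a maximizer for $\kappa_1$ at curvature $\kappa_0$ gives
$$\Sigma(\kappa_0)-\Sigma(\kappa_1)\ge c(\kappa_1-\kappa_0)\ge c\sqrt\tau.$$
This proves the theorem. ∎
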